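# Auslander–Reiten theory over arbitrary spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen proved that, among simply connected spaces with finite-dimensional cohomology, Auslander–Reiten triangles characterize Poincaré duality. We remove both hypotheses. When the cohomology is bounded, we show that a single Auslander–Reiten triangle, or a single irreducible morphism, already forces Poincaré duality. We also prove that every connected cochain algebra whose cohomology has finite dimension at least three is wild. Together these results determine the quiver of every path-connected space with finite-dimensional cohomology, over every field.

## 1. Introduction

Let $k$ be any field. A *cochain algebra* is a dg $k$-algebra $A$ with $A^{<0}=0$ and $H^0A=k$. It has *finite type* if every $H^iA$ is finite-dimensional, and it is *proper* if $H^*A$ is finite-dimensional. Put $d=\sup\{i: H^iA\ne0\}$. We say that $A$ has *Poincaré duality* if it is proper, $\dim H^dA=1$, and all the products $H^iA\times H^{d-i}A\to H^dA$ are perfect pairings.

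Let $\mathsf D(A)$ be the derived category of right dg modules, and let $\mathcal T(A)=\operatorname{thick}(A)$ be its subcategory of compact objects. For a path-connected space $X$, put $\mathcal T(X)=\mathcal T(C^*(X;k))$.

A triangle $M\to E\to P\xrightarrow{\pi}\Sigma M$ is an *Auslander–Reiten (AR) triangle* if $M$ and $P$ are indecomposable, $\pi\neq0$, and $\pi u=0$ for every non-retraction $u\colon W\to P$. One then writes $M=\tau P$. The category *has AR triangles* if one ends in each indecomposable object.

A morphism $f$ is *irreducible* if it is neither a section nor a retraction, and $f=\rho\sigma$ implies that $\sigma$ is a section or $\rho$ is a retraction. The *quiver* has a vertex for each isomorphism class of indecomposables, and one arrow wherever there is an irreducible morphism.

### Previous results

Suppose that $X$ is simply connected and has finite-dimensional cohomology.

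* Jørgensen [J1] proved that $X$ has Poincaré duality if and only if the categories of compact left and right modules both have AR triangles. In characteristic zero he computed the quivers of spheres, and he showed [J2] that for Poincaré duality spaces with $d\ge2$ all components are $\mathbb ZA_\infty$.
* Schmidt [S] removed the restriction on the characteristic. For Poincaré duality algebras with $H^1=0$, he proved that there are finitely many components exactly when $\dim H^*=2$. He constructed families of components with arbitrarily many parameters when some $H^e$ has dimension at least two.

Jørgensen's survey [J3, Problems 7.1–7.3] asks for a theory of representation type, for the quiver in the absence of Poincaré duality, and for an extension beyond the simply connected case.

More recently, Booth, Chuang and Lazarev [BCL] characterized the finitely dominated spaces that have duality for all local systems, using chains on $X$ and on $\Omega X$. Their equivalent conditions on $C^*(X;k)$ assume simple connectivity. Bonfert [Bo] notes that the algebras $k[x]/(x^{n+1})$ with $n>1$ are wild.

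### New results

**Theorem A.** *Let $X$ be any path-connected space and $k$ any field. The following are equivalent.*

* (a) *$C^*(X;k)$ has Poincaré duality. In particular, $H^*(X;k)$ is finite-dimensional.*
* (b) *$\mathcal T(X)$ has AR triangles.*
* (c) *Some AR triangle in $\mathcal T(X)$ ends in $C^*(X;k)$.*
* (d) *$H^n(X;k)=0$ for $n\gg0$, and $\mathcal T(X)$ contains at least one AR triangle.*
* (e) *$H^n(X;k)=0$ for $n\gg0$, and either $H^*(X;k)=k$ or $\mathcal T(X)$ contains at least one irreducible morphism.*

*When these conditions hold, $\tau\cong\Sigma^{d-1}$.*

The boundedness condition in (d) and (e) cannot be omitted (Remark 4.3).

**Theorem B.** *Let $X$ be path-connected with $\dim H^*(X;k)<\infty$, and put $\kappa=\max(\aleph_0,|k|)$. The quiver of $\mathcal T(X)$ is as follows.*

| $H^*(X;k)$ | Quiver |
|---|---|
| $k$ | $\aleph_0$ isolated vertices |
| that of $S^1$ | $\aleph_0$ tubes $\mathbb ZA_\infty/\langle\tau\rangle$ |
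| that of $S^d$, $d\geq 2$ | $d-1$ copies of $\mathbb ZA_\infty$ |
| Poincaré duality, total dimension $\ge3$ | $\kappa$ copies of $\mathbb ZA_\infty$ |
| no Poincaré duality | $\kappa$ isolated vertices |

*The first four rows hold for every proper cochain algebra.*

The first and third rows were known. In the fourth row, the shape and the infinitude of the components were known when $H^1=0$.

Let $\Lambda=k\langle s,t\rangle$. Call $A$ *wild* if there is a dg $\Lambda$-$A$-bimodule $\mathcal M$, compact over $\Lambda^{\rm op}\otimes A$, with the following property. On finite-dimensional $\Lambda$-modules, the functor $U\mapsto U\otimes^{\mathbf L}_\Lambda\mathcal M$ preserves indecomposability and sends non-isomorphic modules to non-isomorphic objects.

**Theorem C.** *Let $A$ be a proper cochain algebra. If $\dim H^*A\ge3$, then $A$ is wild. If $\dim H^*A\le 2$, then up to suspension $\mathcal T(A)$ has at most one indecomposable with any given number of cells (see §2).*

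So there is no intermediate tame case. Theorem C needs no assumption on $H^1$, commutativity or duality.

The equivalence of (a), (b) and (c) also holds for all cochain algebras of finite type (Proposition 3.3). The implications from (d) and (e), and the last row of Theorem B, use a tensor product. We do not claim them for general noncommutative dg algebras.

## 2. Cells

The material of this section is essentially standard; compare [KM, Part IV] and [KN]. We give proofs that allow $H^1A\neq0$.

Choose a complement $C$ to the coboundaries in $A^1$. The subalgebra $k\oplus C\oplus A^{\ge2}$ is quasi-isomorphic to $A$, so **we assume $A^0=k$**. If $d<\infty$, then $A^{>d}$ together with a complement to the cocycles in $A^d$ is an acyclic dg ideal. In that case we may also assume $A^{>d}=0$.

For $M\in\mathsf D(A)$ put
$$FM=H^*(M\otimes^{\mathbf L}_Ak),\qquad b(M)=\dim FM .$$

**Lemma 2.1.** *If $H^{<n}M=0$, then the natural map $H^nM\to F^nM$ is injective.*

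*Proof.* Replace $M$ by the quasi-isomorphic submodule consisting of $M^{>n}$ and a complement to the coboundaries in $M^n$. The bar construction
$$\bigoplus_{r\ge0}M\otimes(\Sigma A^{>0})^{\otimes r}\otimes A^{>0}$$
computes $M\otimes_A^{\mathbf L}A^{>0}$ and vanishes in degrees $\le n$. Now use the sequence $0\to A^{>0}\to A\to k\to0$. ∎

A *minimal module* is a dg module which is free on a finite homogeneous basis $e_1,\dots,e_n$, its *cells*, with
$$\partial e_j=\sum_{i<j}e_i\delta_{ij},\qquad \delta_{ij}\in A^{>0}.$$
The cells form a basis of $FM$. Since $\delta_{ij}\ne0$ implies $|e_i|\le|e_j|$, we may order the cells by degree. If the entries of $\delta$ are cocycles, the condition $\partial^2=0$ is just $\delta^2=0$.

A morphism between minimal modules is represented by a matrix $f$ over $A$ with
$$(\delta'f-f\delta)_{ij}=\pm\,\partial f_{ij}. \tag{1}$$
The map $Ff$ is the scalar part of this matrix.

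**Lemma 2.2.** *For $M\in\mathsf D(A)$ the following are equivalent:*

1. *$M$ is compact;*
2. *$H^*M$ is bounded below and $b(M)<\infty$;*
3. *$M$ is isomorphic to a minimal module.*

*In particular, $F$ detects isomorphisms in $\mathcal T(A)$.*

*Proof.* Clearly (3) implies (1). Condition (2) defines a thick subcategory containing $A$, so (1) implies (2).

Assume (2), with $M\ne0$. A nonzero cohomology class of lowest degree gives a map $\Sigma^{-n}A\to M$, which is injective under $F$ by Lemma 2.1. Its cone $C$ satisfies (2), with $b(C)=b(M)-1$. By induction we may take $C$ minimal. Then $M$ is the cone of a map $\Sigma^{-1}C\to\Sigma^{-n}A$, so it has a semifree model with $b(M)$ generators. The scalar part of the differential of this model has cohomology $FM$, of dimension $b(M)$. Hence the scalar part is zero. ∎

Suppose that the cells of a nonzero minimal module $M$ have lowest degree $a$ and highest degree $c$. If $d<\infty$, then
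$$\inf\{i:H^iM\ne0\}=a,\qquad \sup\{i:H^iM\neq0\}=c+d. \tag{2}$$
Indeed, the first cell is a cocycle and $M^{<a}=0$. Both $M$ and the kernel of the projection $M\to\Sigma^{-c}A$ onto the last cell have no cohomology above degree $c+d$. So this projection is surjective on $H^{c+d}$.

If $A$ is proper, then $\mathcal T(A)$ is Hom-finite with split idempotents, hence Krull–Schmidt.

## 3. A factorization lemma

Write $\mathcal T=\mathcal T(A)$ and $D=\operatorname{Hom}_k(-,k)$. Put $\nu M=M\otimes_A^{\mathbf L}DA$ and $\omega=\nu A=DA$. For $M\in\mathcal T$ and $W\in\mathsf D(A)$ there is a standard natural isomorphism [S, §2]
$$\operatorname{Hom}(W,\nu M)\cong D\operatorname{Hom}(M,W). \tag{3}$$
Denote the resulting pairing by $\langle\ ,\ \rangle$. Naturality says that
$$\langle\ell v,a\rangle=\langle\ell,va\rangle,\qquad \langle\nu(g)\ell,a\rangle=\langle\ell,ag\rangle.$$

Call a pair of morphisms $Y\xrightarrow{g}Z\xrightarrow{h}V$ in $\mathcal T$ *tight* if $h\ne0$ and, for every $u\colon W\to Z$ in $\mathcal T$, either $hu=0$ or $g$ factors through $u$.

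**Lemma 3.1.**

1. *An AR triangle with connecting map $\pi\colon P\to\Sigma M$ gives a tight pair $(1_P,\pi)$.*
2. *If $M\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma M$ is a triangle in $\mathcal T$ with $f$ irreducible, then $(g,h)$ is tight.*

*Proof.* Part (1) is immediate. Part (2) is the triangulated form of a criterion of Auslander and Reiten [ARS, §V.5].

We have $h\ne0$ because $f$ is not a section. Given $u$, form a triangle $M\xrightarrow{\sigma}E\xrightarrow{v}W\xrightarrow{hu}\Sigma M$. There is $\rho\colon E\to Y$ with $\rho\sigma=f$ and $g\rho=uv$. If $\sigma$ is a section, then $hu=0$. If $\rho$ is a retraction, then $g$ factors through $u$. ∎

**Lemma 3.2.** *If $A$ is proper and $(g,h)$ is tight, then $\nu(g)$ factors through a compact object.*

*Proof.* We first show that a map $L\to V$ in $\mathsf D(A)$ is zero if its composite with every map from a compact object is zero. This is the pure-injectivity of $V$; compare [Kr]. Since $H^*V$ is finite-dimensional, $V\cong DDV$. Therefore
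$$\operatorname{Hom}(L,V)\cong DH^0(L\otimes^{\mathbf L}_ADV),$$
naturally in $L$. A semifree model of $L$ is the directed union of its finitely generated semifree submodules, and $H^0(-\otimes_A DV)$ commutes with this union. The assertion follows.

Next let $\ell\colon Z\to\nu Y$ satisfy $\ell g\ne0$. We claim that $h$ factors through $\ell$. Form a triangle $L\xrightarrow{j}Z\xrightarrow{\ell}\nu Y\to\Sigma L$. For any $v\colon W\to L$ with $W$ compact, $g$ cannot factor through $jv$, because $\ell g\neq0$. Tightness gives $hjv=0$. By the first paragraph $hj=0$, which proves the claim.

The space $\operatorname{Hom}(Z,\nu Y)\cong D\operatorname{Hom}(Y,Z)$ is finite-dimensional. Let $K$ be the subspace of those $\ell$ which are annihilated by every map $\nu Y\to V$. Finitely many such maps suffice to cut out $K$. So there is $\sigma\colon\nu Y\to V^{\oplus n}$ with $K=\{\ell:\sigma\ell=0\}$.

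Since $h\ne0$, the claim shows that $\ell g=0$ for all $\ell\in K$. Hence the functional
$$\ell\longmapsto\langle\nu(g),\ell\rangle=\langle\nu(g)\ell,1_Z\rangle=\langle\ell,g\rangle=\langle\ell g,1_Y\rangle$$
vanishes on $K$. It therefore has the form $\ell\mapsto\lambda(\sigma\ell)$ for some $\lambda\in D\operatorname{Hom}(Z,V^{\oplus n})$.

By (3), $\lambda$ corresponds to a map $\rho\colon V^{\oplus n}\to\nu Z$. Then $\langle\rho\sigma,\ell\rangle=\langle\nu(g),\ell\rangle$ for every $\ell$, so $\nu(g)=\rho\sigma$. ∎

**Proposition 3.3.** *For a cochain algebra $A$ of finite type, the following are equivalent:*

1. *$A$ has Poincaré duality;*
2. *$\mathcal T$ has AR triangles;*
3. *some AR triangle in $\mathcal T$ ends in $A$;*
4. *$A$ is proper and $\omega$ is compact.*

*In this case $\omega\cong\Sigma^dA$, the functor $\nu$ is an autoequivalence of $\mathcal T$, and $\tau=\Sigma^{-1}\nu$.*

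*Proof.* (1)⇒(2). A nonzero functional on $H^dA$ gives a map $\Sigma^dA\to\omega$, which is an isomorphism by Poincaré duality. Thus $\nu$ preserves $\mathcal T$. It is fully faithful on $\mathcal T$, by two applications of formula (3). Its image is thick and contains $A$, so it is an autoequivalence.

Let $P$ be indecomposable. A nonzero functional on $\operatorname{End}(P)$ that vanishes on the radical gives a nonzero map $\pi\colon P\to\nu P$. If $u$ is a non-retraction into $P$, then $\langle\pi u,a\rangle=\langle\pi,ua\rangle=0$ for all $a$. So $\pi$ defines an AR triangle.

(2)⇒(3). The object $A$ is indecomposable, since $\operatorname{End}(A)=k$.

(3)⇒(4). Let $\pi\colon A\to Q$ be the connecting map. If $a\colon A\to\Sigma^jA$ is nonzero, then the map from its fibre to $A$ is not a retraction. So $\pi$ factors through $a$, and hence $H^{-j}Q\ne0$. Since $H^*Q$ is bounded below, $H^*A$ is bounded, and $A$ is proper. By Lemmas 3.1 and 3.2, the identity of $\omega$ factors through a compact object.

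(4)⇒(1). The cohomology of $\omega$ has lowest degree $-d$ and highest degree $0$. By formula (2), all cells of a minimal model of $\omega$ have degree $-d$. Projecting onto the last cell and then including the first gives an endomorphism $\omega\to\Sigma^dA\to\omega$ whose image under $F$ has rank one.

But $\operatorname{End}(\omega)\cong DH^0\omega=k$, so this endomorphism is invertible. Hence $b(\omega)=1$ and $\omega\cong\Sigma^dA$. Taking cohomology gives an isomorphism of $H^*A$-modules $DH^*A\cong\Sigma^dH^*A$, which is Poincaré duality. ∎

## 4. Proof of Theorem A

Let $A=C^*(X;k)$, and omit $k$ from the notation. We use two standard facts.

* The cup product extends to a natural $E_\infty$-algebra structure on cochains [BF].
* Modules over an $E_\infty$-algebra form a symmetric monoidal category, and base change is symmetric monoidal [KM, Part V], [L, §§4.5.2–4.5.3].

Thus $\mathsf D(A)$ has a symmetric tensor product $\otimes$, exact in each variable, with unit $A$. The functor $F$ is base change along evaluation at a point, so it is symmetric monoidal.

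Every $M\in\mathcal T=\operatorname{thick}(A)$ is dualizable. The functor $M\mapsto M^\vee$ is a duality of $\mathcal T$, and $F(M^\vee)\cong DFM$. Moreover $\operatorname{Hom}^*(M,W)\cong H^*(M^\vee\otimes W)$ as $H^*(X)$-modules. Finally,
$$\operatorname{Hom}(W,M\otimes\omega)\cong\operatorname{Hom}(M^\vee\otimes W,\omega)\cong D\operatorname{Hom}(M,W).$$
By Yoneda's lemma, there is an isomorphism natural in $M\in\mathcal T$:
$$\nu M\cong M\otimes\omega. \tag{4}$$

**Lemma 4.1.** *If $\mathcal T(X)$ contains an AR triangle or an irreducible morphism, then it contains a tight pair $(g,h)$ with $Fg\ne0$.*

*Proof.* For an AR triangle take $g=1_P$. If $f$ is irreducible, then $Ff$ is not invertible by Lemma 2.2. Replacing $f$ by the irreducible morphism $f^\vee$ if necessary, we may assume that $Ff$ is not surjective. The pair in Lemma 3.1(2) then has $Fg\ne0$. ∎

**Lemma 4.2.** *If $\mathcal T(X)$ contains a tight pair $Y\xrightarrow{g}Z\xrightarrow{h}V$ with $Fg\ne0$, then $C^*(X)$ has finite type.*

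*Proof.* Represent $Z^\vee\otimes V$ by a finitely generated semifree $C^*(X)$-module $Q$, and view $h$ as a nonzero class in $H^0Q$. Let $K$ range over the finite simplicial subsets of the singular complex of $X$. Then $Q$ is the inverse limit of the degreewise finite-dimensional complexes $Q\otimes_{C^*(X)}C^*(K)$. Cofiltered limits of finite-dimensional vector spaces are exact. So we can fix $K$ on which the restriction of $h$ is nonzero.

Suppose that $a\in H^j(X)$ restricts to zero on $K$. Then $h$ is not a multiple of $a$, so it does not factor through $a\cdot1_Z\colon Z\to\Sigma^jZ$. Apply tightness to the fibre of this map. We find that $g$ factors through the fibre, so $g\cdot a=0$. Therefore
$$\{a\in H^j(X):g\cdot a=0\}\ \text{ has finite codimension in }H^j(X). \tag{5}$$

Now view $g$ as a map $A\to Y^\vee\otimes Z$. It is nonzero under $F$. Let $G$ be the quotient of a minimal model of $Y^\vee\otimes Z$ by the submodule generated by its cells of negative degree. The composite $\gamma\colon A\to G$ is still nonzero under $F$, hence injective under $F$. So the cone $C$ of $\gamma$ has a minimal model with cells in degrees $\ge0$.

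Assume inductively that $H^i(X)$ is finite-dimensional for all $i<j$. Then $H^{j-1}C$ is finite-dimensional, and hence so is $\ker H^j(\gamma)$. This kernel contains the subspace in (5). It follows that $H^j(X)$ is finite-dimensional. ∎

*Proof of Theorem A.* Proposition 3.3 gives (a)⇒(b)⇒(c) and (a)⇒(d). If (c) holds, then $A$ has finite type by Lemmas 4.1 and 4.2, and Proposition 3.3 gives (a).

If (a) holds and $d>0$, the AR triangle $\Sigma^{d-1}A\to E\to A\to\Sigma^dA$ has $E\ne0$. So $E\to A$ is irreducible [H, Proposition 3.5]. This proves (a)⇒(e).

Now assume (d) or (e). We may suppose that $H^*(X)\neq k$. Lemma 4.1 gives a tight pair $(g,h)$ with $Fg\ne0$. By Lemma 4.2 and the boundedness assumption, $A$ is proper. By Lemma 3.2, $\nu(g)$ factors through a compact object. Using (4), we conclude that
$$F(\nu g)\cong Fg\otimes 1_{F\omega}$$
has finite rank. Since $Fg\ne0$, this forces $b(\omega)<\infty$. The cohomology of $\omega$ is bounded, so $\omega$ is compact by Lemma 2.2. Proposition 3.3 now gives (a).

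The formula for $\tau$ follows from (4) and $\omega\cong\Sigma^dA$. ∎

**Remark 4.3.** For $X=\mathbb{CP}^\infty$ we have $A\simeq k[x]$ with $|x|=2$. The module $k$ is the cone of $x$, so it is compact, and $\nu k\cong\Sigma^{-1}k$. The construction in Proposition 3.3 gives an AR triangle ending in $k$ with nonzero middle term. Thus boundedness is needed in both (d) and (e).

## 5. Proof of Theorem C

Assume that $A$ is proper, with $A^0=k$ and $A^{>d}=0$. If $d=0$, the indecomposables are the suspensions of $k$. Otherwise fix $z\in A^d$ with $[z]\ne0$. Then
$$zA^{>0}=0=A^{>0}z.$$
Schmidt [S] also builds modules by attaching cells along a top class.

### 5.1. Total dimension two

The inclusion $k\oplus kz\to A$ is a quasi-isomorphism, so take $A=k\oplus kz$. A minimal module has $\delta=Nz$, where $N$ is a nilpotent operator of degree $1-d$ on the span of the cells. It is therefore a direct sum of modules given by graded Jordan blocks.

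By (1), $Ff$ commutes with $N$ for every endomorphism $f$. For a single block, $Ff$ is then a polynomial in $N$, so $f$ or $1-f$ is invertible. Each block is therefore indecomposable. So up to suspension there is exactly one indecomposable with $n$ cells, for each $n\ge1$.

### 5.2. A criterion

Now assume $\dim H^*A\ge3$. For a finite-dimensional space $U$ with operators $s,t$, we shall construct a minimal module $\Phi U$. Its differential is obtained by substituting $s,t$ into a fixed finite strictly triangular matrix over $\Lambda\otimes A^{>0}$. Thus $\Phi$ is given by a bimodule which is semifree of finite rank, and **the graded space $F\Phi U$ depends only on $\dim U$**.

We shall verify the following property.

> (∗) For every $f\colon\Phi U\to\Phi U'$, the map $Ff$ is block triangular, and all its diagonal blocks equal one $\Lambda$-linear map $\psi\colon U\to U'$.

Given (∗), $f$ is invertible exactly when $\psi$ is. So $\Phi U\cong\Phi U'$ implies $U\cong U'$. If $U$ is indecomposable and $f\in\operatorname{End}(\Phi U)$, then $\psi$ or $1-\psi$ is invertible, and hence so is $f$ or $1-f$. So $\Phi U$ is indecomposable. Thus (∗) implies wildness.

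### 5.3. Some $H^eA$ has dimension at least two

Choose cocycles $x_1,x_2\in A^e$ with independent classes; $e=d$ is allowed. Take as cells bases of
$$V_1=U^2,\qquad V_2=U^2,\qquad V_3=U,$$
placed in degrees $0$, $1-e$ and $2-e-d$ respectively. Define
$$B(u_1,u_2)=(su_2,\ u_1+tu_2),\qquad \varpi(u_1,u_2)=u_2.$$
Let the nonzero blocks of $\delta$ be $\delta_{21}=x_1+Bx_2$ and $\delta_{32}=\varpi z$. Then $\delta^2=0$, and this defines $\Phi U$.

Let $f$ have blocks $f_{ij}$ from $V_j$ to $V'_i$. For $i\le j$ these are scalar matrices, for degree reasons. We read off equation (1) block by block.

* Block $(1,1)$ gives $f_{12}(x_1+Bx_2)=0$, so $f_{12}=0$.
* Block $(1,2)$ gives $f_{13}\varpi z=0$, so $f_{13}=0$.
* Block $(2,2)$ now gives $f_{23}\varpi z=0$, so $f_{23}=0$.
* Block $(2,1)$, read in cohomology, gives $f_{11}=f_{22}=:p$ and $B'p=pB$.
* Block $(3,2)$, read in cohomology, gives $\varpi p=f_{33}\varpi$.

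The last equation shows that $p(u,0)=(\psi u,0)$ for some $\psi$. Since $B(u,0)=(0,u)$, we get $p=\psi\oplus\psi$, and then $f_{33}=\psi$. Finally, $B'p=pB$ says that $\psi$ commutes with $s$ and $t$. This proves (∗).

### 5.4. Every $H^iA$ has dimension at most one

Choose $0<e<d$ with $H^eA\ne0$. Choose cocycles $x,y$ whose classes span $H^eA$ and $H^{d-e}A$; possibly $y=0$. If $[xy]=0\ne[yx]$, interchange $x$ and $y$ and replace $e$ by $d-e$. Since $\dim H^dA=1$, there is now $c\in k$ such that
$$[rx]=c\,[xr]\quad\text{for every cocycle }r\in A^{d-e}. \tag{6}$$

**The construction.** Put $m=d+e-2\ge1$. Let $U_0=U^2$ and $U_1=\dots=U_5=U$. Define $\iota_1,\dots,\iota_5\colon U\to U_0$ by sending $u$ to
$$(u,0),\quad(0,u),\quad(u,u),\quad(u,su),\quad(u,tu)$$
respectively. Using formal symbols $\varepsilon_j$, define a graded space $W=W_0\oplus\dots\oplus W_5$ by
$$W_i=\bigoplus_{j=-i}^{i}U_i\varepsilon_j,\qquad \deg U_i\varepsilon_j=-jm\qquad(1\le i\le5),$$
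$$W_0=\bigoplus_{j=1}^{6}U_0\varepsilon_j,\qquad \deg U_0\varepsilon_j=e-1-jm.$$

Define two operators on $W$.

* The operator $N$ preserves each $W_i$ and sends $u\varepsilon_j$ to $u\varepsilon_{j+1}$, or to zero if $j+1$ is out of range. It has degree $-m$.
* The operator $L$ sends $u\varepsilon_0\in W_i$ to $\iota_i(u)\varepsilon_1\in W_0$ for $1\le i\le5$, and it kills all other summands. It has degree $1-d$.

Let $W^-$ be a copy of $W$ with degrees lowered by $e-1$. Define $\Phi U$ to have cells $W\oplus W^-$ and differential matrix
$$\delta=\begin{pmatrix}Lz&Nz\\ x&0\end{pmatrix}.$$
The degrees match. Also $\delta^2=0$, because every product that occurs involves $z$. Ordering the cells by degree, with $W^-$ first in case of ties, makes $\delta$ strictly triangular.

**The equations for a morphism.** Write $f=\begin{pmatrix}p&r\\ q&\tilde p\end{pmatrix}$. A subscript $j$ on one of these blocks denotes its part with entries in $A^j$. We have
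$$\delta'f-f\delta=\begin{pmatrix}(L'p_0+N'q_0-p_0L)z-rx&(L'r_0+N'\tilde p_0-p_0N)z\\[2pt] xp-\tilde px-q_0Lz&xr-q_0Nz\end{pmatrix}.$$
By (1), all entries are coboundaries. Since $e<d$ and $[x]\neq0$, the degree $e$ parts of the bottom row give $r_0=0$ and $\tilde p_0=p_0$.

The upper right block is a scalar matrix times $z$, so it vanishes. This gives
$$N'p_0=p_0N. \tag{7}$$
By (1) it also gives $\partial r=0$. The degree $d$ parts of the diagonal blocks now give
$$[xr_{d-e}]=q_0N\,[z],\qquad [r_{d-e}x]=(L'p_0+N'q_0-p_0L)\,[z].$$
Combining these with (6), we obtain
$$L'p_0-p_0L=c\,q_0N-N'q_0. \tag{8}$$

**Solving (7).** Fix $i\ge1$. Under $N$, the space $W_i$ is generated by $U_i\varepsilon_{-i}$, which has degree $im>0$. The spaces $W_l'$ with $0\le l<i$ vanish in this degree. For $l>i$, the map $N'^{\,2i+1}$ is injective on $U_l'\varepsilon_{-i}$, whereas $N^{2i+1}W_i=0$.

Hence $p_0$ maps $W_i$ into $W_i'$, and $p_0(u\varepsilon_j)=\psi_i(u)\varepsilon_j$ for a single map $\psi_i\colon U_i\to U_i'$. By degrees and (7), the component $W_0\to W_0'$ of $p_0$ is likewise given by a single map $\psi_0\colon U_0\to U_0'$.

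**Solving (8).** Again fix $i\ge1$. For degree reasons, the component $W_i\to W_0'$ of $q_0$ sends $u\varepsilon_j$ to $\theta_j(u)\varepsilon_j$. Here $\theta_j\colon U_i\to U'_0$, and we set $\theta_j=0$ unless $1\le j\le i$. Evaluate (8) on $u\varepsilon_j\in W_i$ and project to $W_0'$.

For $1\le j\le i$ the left side is zero, so $\theta_j=c\,\theta_{j+1}$. Since $\theta_{i+1}=0$, all $\theta_j$ vanish. For $j=0$ the equation now reads
$$\iota_i'\psi_i=\psi_0\iota_i .$$

For $i=1,2,3$ these equations give $\psi_1=\psi_2=\psi_3=:\psi$ and $\psi_0=\psi\oplus\psi$. For $i=4,5$ they give $\psi_4=\psi_5=\psi$, and they show that $\psi$ commutes with $s$ and $t$. Since
$$Ff=\begin{pmatrix}p_0&0\\ q_0&p_0\end{pmatrix},$$
property (∗) holds. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem B

The first row is clear. Until §6.3, let $A$ be any cochain algebra with Poincaré duality and $d\ge1$. Write the AR triangle ending in $P$ as
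$$\tau P\to E_P\to P\xrightarrow{\pi}\nu P.$$
We use two standard properties [H, §3].

* For indecomposable $Q$, the following are equivalent: $Q$ is a summand of $E_P$; there is an irreducible map $Q\to P$; there is an irreducible map $\tau P\to Q$.
* Every non-section out of $\nu P$ annihilates $\pi$. Equivalently, $\pi$ factors through every nonzero map into $\nu P$ in $\mathcal T$.

**Lemma 6.1.** *We have $F(\tau P)\cong\Sigma^{d-1}FP$ and $F\pi=0$. In particular, $b(\tau P)=b(P)$ and $b(E_P)=2b(P)$.*

*Proof.* The exact autoequivalence $\tau$ sends $A$ to $\Sigma^{d-1}A$. Applying it to the cell filtration of $P$ gives $\dim F^i(\tau P)\le\dim F^{i+d-1}P$. The same argument for $\tau^{-1}$ gives equality.

Let $c$ be the highest degree of a cell of $\nu P$. By (2), there is a nonzero map $u\colon\Sigma^{-c-d}A\to\nu P$. Since $d>0$, we have $Fu=0$. As $\pi$ factors through $u$, also $F\pi=0$. ∎

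### 6.1. The shape of the components

We use two results on translation quivers.

* *Riedtmann's theorem* [Be, Theorem 4.15.6]. A connected stable translation quiver without loops or multiple arrows has the form $\mathbb ZB/\Pi$, where $B$ is a directed tree and $\Pi$ is an admissible group of automorphisms.
* *The Happel–Preiser–Ringel theorem* [Be, Theorem 4.5.8]. Label each edge $\{v,w\}$ of $B$ by positive integers $a_{vw},a_{wv}$. A function $\varphi\colon B\to\mathbb Z_{>0}$ is *subadditive* if $\sum_wa_{vw}\varphi(w)\le2\varphi(v)$ for all $v$, and *additive* if equality always holds. If $B$ has a subadditive function which is not additive, then $B$ is a finite Dynkin diagram or $A_\infty$. A finite Dynkin diagram has no additive function.

The use of $b$ below follows [J2]. The second function is modelled on Okuyama's proof of Webb's theorem [O].

**Proposition 6.2.** *If $d\ge2$, then every component is $\mathbb ZA_\infty$. The value of $b$ on its $n$-th row is $n$ times the value on its first row. Distinct vertices of one component have non-isomorphic graded spaces $FP$.*

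*Proof.* Fix an indecomposable $M$ and put
$$\varphi_M(Q)=\sum_{n\in\mathbb Z}\dim\operatorname{Hom}(M,\tau^nQ).$$
The sum is finite, because $H^*A$ is bounded and $\tau^n$ shifts the degrees of cells by $n(1-d)$. The function $\varphi_M$ is $\tau$-invariant. The exact sequences
$$\operatorname{Hom}(M,\tau^{n+1}P)\to\operatorname{Hom}(M,\tau^nE_P)\to\operatorname{Hom}(M,\tau^nP)$$
give
$$\varphi_M(E_P)\le2\varphi_M(P),\qquad \varphi_M(E_M)<2\varphi_M(M). \tag{9}$$
The second inequality is strict because $1_M$ does not lift to $E_M$.

If $\varphi_M$ vanishes at a vertex, then by (9) and $\tau$-invariance it vanishes at all neighbouring vertices. Since $\varphi_M(M)>0$, the function is positive throughout the component of $M$.

There are no loops. Indeed, an irreducible map $P\to P$ would make $P$ a summand of $E_P$. There would then be an irreducible map $\tau P\to P$, so $\tau P$ would also be a summand. By Lemma 6.1, $\tau P\not\cong P$, and so $E_P\cong P\oplus\tau P$. This contradicts (9) with $M=P$.

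Write the component of $M$ as $\mathbb ZB/\Pi$, and label $B$ by the multiplicities of summands in the middle terms of AR triangles. Then $b$ induces an additive function on $B$, while $\varphi_M$ induces a subadditive function which is not additive. Hence $B=A_\infty$, with all labels equal to $1$.

The automorphisms of $\mathbb ZA_\infty$ are the powers of $\tau$. No vertex of the component is $\tau$-periodic, by Lemma 6.1, so $\Pi$ is trivial. Additivity gives the formula for $b$. Finally, $b(P)$ determines the row of $P$, and the lowest degree of $FP$ determines its position in that row. ∎

### 6.2. Cohomology spheres

Suppose that $\dim H^*A=2$ and $d\ge2$. The objects $\Sigma^jA$ have $b=1$ and form $d-1$ orbits under $\tau$. By Proposition 6.2, these orbits are the first rows of $d-1$ distinct components. For each $n$, those components contain $d-1$ orbits with $b=n$. By §5.1 and Lemma 6.1, there are no other orbits. This proves the third row.

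Now suppose that $d=1$, and take $A=k\oplus kz$. For each $j\in\mathbb Z$, consider the objects whose cells all have degree $j$. Morphisms between them are scalar matrices commuting with $N$, and there are no nonzero homotopies. So they form a full subcategory equivalent to the category of finite-dimensional nilpotent $k[N]$-modules.

By §5.1 and Lemma 6.1, the first three terms of each AR triangle lie in one of these subcategories and form a short exact sequence there. This sequence is almost split, so it is the familiar sequence of Jordan blocks
$$0\to J_n\to J_{n-1}\oplus J_{n+1}\to J_n\to0,\qquad J_0=0.$$
We obtain one tube $\mathbb ZA_\infty/\langle\tau\rangle$ for each $j$. This proves the second row.

### 6.3. The last two rows

In both remaining cases $\dim H^*A\ge3$. If $A$ has Poincaré duality, this forces $d\ge2$, so Proposition 6.2 applies. If $A=C^*(X)$ does not have Poincaré duality, then the quiver has no arrows, by Theorem A. In either case, non-isomorphic indecomposables with the same graded space $FP$ lie in different components.

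For a monic irreducible polynomial $p$ of degree $n$, let $U_p=k[s]/(p)$, with $t$ acting as zero. By §5, the objects $\Phi U_p$ are indecomposable and pairwise non-isomorphic, and $F\Phi U_p$ depends only on $n$. So for fixed $n$ they lie in distinct components.

If $k$ is infinite, $n=1$ gives $|k|$ components. If $k$ is finite, the number of such polynomials is unbounded as $n$ grows. In both cases there are at least $\kappa$ components.

Conversely, every nonzero object of $\mathcal T$ is an extension of an object with fewer cells by a suspension of $A$, and all Hom spaces are finite-dimensional. By induction on the number of cells, there are at most $\kappa$ isomorphism classes of objects. The number of components is therefore exactly $\kappa$. ∎
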